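# The Power of Batching: Nearly 2-Competitive Online Steiner Trees with Exponentially Fewer Swaps

Claude

*Autonomous unpublished manuscript*

## Abstract

Points of a metric space arrive one at a time, and we must keep a cheap tree spanning them. Each new point is attached by one edge, after which a few old edges may be swapped for new ones. Gu, Gupta and Kumar showed that one swap per arrival keeps the tree within a constant factor of the optimal Steiner tree. No spanning tree can guarantee a factor below 2, and the best known algorithm with ratio $2+\varepsilon$ makes $\Theta(1/\varepsilon)$ swaps per arrival. Are so many needed?

We show that $O(\log(1/\varepsilon))$ swaps per arrival suffice in the worst case, and that $O(\log n)$ swaps at the $n$th arrival give ratio exactly 2. The algorithms buy edges in oversized greedy batches, so that later arrivals cannot make a whole batch redundant. We also show that a single swap per arrival gives ratio 3, where the previous bound was 7.035. All three guarantees hold against half the length of an optimal tour. For that benchmark we prove that both logarithmic budgets are optimal up to constant factors.

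## 1 Introduction

An instance of online Steiner tree is a sequence $0,1,2,\dots$ of distinct points of a metric space. The algorithm learns the distances from each point to its predecessors when that point arrives, and it must maintain a spanning tree $T_n$ of $[n]=\{0,\dots,n\}$. It attaches the new point by one edge and may then make some *swaps*, each replacing one tree edge by another edge. The cost $d(T_n)$ is compared with $\mathsf{opt}([n])$, the cost of the best Steiner tree, which may use other points of the space.

Without swaps the optimal competitive ratio is $\Theta(\log n)$ [IW91]. Gu, Gupta and Kumar [GGK13] proved that one swap per arrival brings it down to a (large) constant. The ratio cannot go below 2, since every spanning tree on $n+1$ leaves of a unit star costs $2n$. Recently Maharjan, Bhattarai, Sharma and Kulkarni [MBSK26] obtained ratio $2+\varepsilon$ with $\lceil 3+4/\varepsilon\rceil$ swaps per arrival, and a ratio below 7.035 with one swap.

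An $\Omega(1/\varepsilon)$ lower bound on the amortized number of swaps is known [Ver12, MSVW16], and has been cited as matching the first of these results. That bound, however, concerns ratio $1+\varepsilon$ against the minimum spanning tree. *How quickly can the ratio against the Steiner tree approach 2 as the budget grows?* Our main result is that it does so at least exponentially fast.

Let $\mathsf{tsp}([n])$ be the length of a shortest closed tour of $[n]$. Doubling a Steiner tree and shortcutting gives $\mathsf{tsp}([n])\le 2\,\mathsf{opt}([n])$.

**Theorem 1.1 (Constant Budget).** *For every $\varepsilon\in(0,1]$, there is a deterministic online algorithm that makes $O(\log(2/\varepsilon))$ swaps per arrival and satisfies, for every $n$,*
$$d(T_n)\le (1+\varepsilon/2)\,\mathsf{tsp}([n])\le(2+\varepsilon)\,\mathsf{opt}([n]).$$

If the budget may grow slowly, the same method attains the optimal ratio.

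**Theorem 1.2 (Optimal Ratio).** *There is a deterministic online algorithm that makes at most $18(1+\log_2 n)$ swaps when point $n$ arrives and satisfies $d(T_n)\le\mathsf{tsp}([n])\le 2\,\mathsf{opt}([n])$ for every $n$.*

For the single swap of [GGK13] we use a different rule, which has a short inductive analysis.

**Theorem 1.3 (Single Swap).** *There is a deterministic online algorithm that makes at most one swap per arrival and satisfies $d(T_n)\le\frac32\mathsf{tsp}([n])\le 3\,\mathsf{opt}([n])$ for every $n$.*

Finally, against the tour, the budgets in Theorems 1.1 and 1.2 are optimal up to constant factors.

**Theorem 1.4 (Lower Bound).** *For every $k\ge1$ there is a sequence of $2^{O(k)}$ points with the following property. Any algorithm that makes at most $k$ swaps per arrival has, at some time $n$, expected cost at least $(1+2^{-O(k)})\,\mathsf{tsp}([n])$. This holds even if the algorithm is randomized and knows the sequence in advance.*

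Theorem 1.4 is not a lower bound against $\mathsf{opt}$, and we do not settle whether a constant budget can give ratio exactly 2. It does show that the standard analyses cannot prove this. The analysis of [MBSK26] compares with a tour. That of [GGK13] compares with the undirected cut relaxation, whose value is at most $\mathsf{tsp}/2$.

### 1.1 Ingredients and Intuition

We compete with an optimal tour of the final point set, minus one edge. This path is revealed slowly, since at most two of its edges become available per arrival. We cannot tell which edges these are. Buying the edge that currently saves the most may be wasteful, because a later path edge may make the same saving.

The remedy is to buy more than we need. Suppose $a$ edges of the path have recently become available and $b$ are still to come. We show that a batch of $2a+b$ greedy purchases does as well as those $a$ edges, whatever the $b$ future edges are (Section 2.1). Since $a$ and $b$ are unknown, we run one stream of batches for each power of two. Each stream needs $O(1)$ swaps per arrival, and together they give Theorem 1.2.

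For a constant budget we must drop most of the streams. Suppose all weights are at most $W$ and the streams have been running for $N$ steps. Dropping those whose period is below $N/M$ loses only $O(WN/M)$ and leaves $O(\log M)$ streams. To make this error small, we cut the range of edge lengths into *bands*, and restart the streams of a band whenever there is nothing to improve in or above it. A packing argument then bounds the sum of $WN$ over all bands by $\mathrm{poly}(1/\varepsilon)\cdot\mathsf{tsp}$. So $M=\mathrm{poly}(1/\varepsilon)$ is enough.

#### 1.1.1 The Algorithm in Brief

On each arrival, the algorithm of Theorem 1.1

1. attaches the new point to its nearest predecessor;
2. replaces the longest edge that can be noticeably shortened; and
3. advances the streams of that edge's band and of the band just below it.

### 1.2 Related Work

Imase and Waxman [IW91] introduced the problem and the use of swaps. Megow, Skutella, Verschae and Wiese [MSVW16] maintained a $(1+\varepsilon)$-approximate minimum spanning tree with a constant amortized budget, and [GGK13] sharpened that budget to $O(1/\varepsilon)$. Deletions are treated in [GK14, MBSK26], and Steiner forests in [LMST26]. The work [MBSK26] also shows that one swap every $m$ arrivals gives ratio $\Theta(1+\log m)$.

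Several of our tools come from earlier work. Step 2 above is the longest-first rule analyzed in [MBSK26]. Our Lemma 3.3 follows their method of starting each scale at the last moment it was idle and charging to a tour. It also uses the logarithmic potential of [GGK13] and packing arguments that go back to [RSL77, AA93]. Keeping one process per power of two is a standard device in data structures [BS80], and Lemma 2.1 is in the spirit of representative families in matroids [FLPS16]. The proofs below use only textbook facts about minimum spanning trees.

## 2 A Logarithmic-Swaps Algorithm

We begin with Theorem 1.2, whose proof introduces the main subroutine.

*Round* $t$ starts when point $t$ arrives. Let $E_t$ be the set of all pairs from $[t]$. An edge is *born* in the round in which its later end arrives. All our algorithms start round $t$ by attaching $t$ to a nearest earlier point, at distance $\delta_t$.

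For the analysis, fix $n\ge1$ and an optimal tour of $[n]$, of length $L$. Let $H$ be the path obtained by deleting one edge of the tour. At most two edges of $H$ are born in any round.

Lay the tour out as a circle of circumference $L$. The points of $[t]$ cut it into $t+1$ arcs, the *gaps at time $t$*. By the triangle inequality, the distance between the ends of a gap is at most its length. In particular, point $t$ splits one gap into two, each of length at least $\delta_t$.

Let $w\ge0$ be edge weights and $G$ a connected graph, and let $\mathsf{mst}(G)$ be the weight of a minimum spanning tree of $G$. The *bottleneck* $\mathsf{bn}(f\mid G)$ of a pair $f$ is the least $r$ such that its ends are joined in $G$ by edges of weight at most $r$. The *gain* of $f$ is
$$\mathsf{mst}(G)-\mathsf{mst}(G+f)=\big(\mathsf{bn}(f\mid G)-w(f)\big)^+ .$$
We use two standard facts.

- **(F1)** A minimum spanning tree of $G$ can be turned into one of $G+f$ by at most one swap, which replaces an edge by a lighter one.
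- **(F2)** Bottlenecks and gains do not increase as $G$ grows. Hence adding a set of edges to $G$, or to any larger graph, saves at most the sum of their gains in $G$.

The algorithms of Sections 2 and 3 keep the graph of all edges *bought* so far, including attachment edges, and maintain a minimum spanning tree of it. By (F1), each purchase costs at most one swap. When we write $\mathsf{mst}$ of such a graph, we include the attachment edges of all of $1,\dots,n$. In round $t$ the later ones only hang trees off $[t]$, so they do not affect the gain of any edge of $E_t$.

### 2.1 Buying in Batches

A purchase is *greedy for $E$* if it adds an edge of $E$ with the largest gain in the current graph. This gain may be zero.

**Lemma 2.1 (Batches).** *Suppose $G'$ is obtained from $G$ by a sequence of purchases, $m\ge 1$ of which are greedy for $E$. Let $Q\subseteq E$, and let $Y$ be any set of edges, with $2|Q|+|Y|\le m$. Then*
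$$\mathsf{mst}(G'\cup Y)\le\mathsf{mst}(G\cup Q\cup Y).$$

**Proof.** Let $f_1,\dots,f_m$ be the greedy purchases, and let $G_i$ be the graph just before $f_i$ is bought. By (F2) their gains satisfy $g_1\ge\dots\ge g_m=:g$, and every edge of $E$ has gain at most $g$ in $G'$. Therefore
$$\mathsf{mst}(G'\cup Y)\le\mathsf{mst}(G'\cup Q\cup Y)+|Q|\,g. \tag{1}$$
If $g=0$ we are done, so assume $g>0$.

Add to $G$ a copy of each $f_i$ with weight $w(f_i)+g$, and run Kruskal's algorithm. Break ties by taking copies first, in order of index. We claim that every copy is accepted. We have $\mathsf{bn}(f_i\mid G_i)=w(f_i)+g_i$, so it suffices to show that each edge scanned before the copy of $f_i$ has a strictly smaller bottleneck in $G_i$. There are three cases.

- An edge of $G$ belongs to $G_i$ and has weight less than $w(f_i)+g$.
- For a copy of $f_j$ with $j<i$, the edge $f_j$ belongs to $G_i$ and $w(f_j)\le w(f_i)$.
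- For a copy of $f_j$ with $j>i$, we have $w(f_j)<w(f_i)$. The greedy choice of $f_i$ gives $\mathsf{bn}(f_j\mid G_i)\le w(f_j)+g_i$.

This proves the claim.

Now add the edges of $Q\cup Y$ one at a time. By (F1) we obtain a minimum spanning tree that retains at least $m-|Q|-|Y|\ge|Q|$ copies. Its weight is at most $\mathsf{mst}(G\cup Q\cup Y)$. Replacing the copies by the original edges gives
$$\mathsf{mst}(G'\cup Q\cup Y)\le\mathsf{mst}(G\cup Q\cup Y)-|Q|\,g .$$
Together with (1), this proves the lemma. ∎

### 2.2 The Counter

A *counter* has a weight function $w$ and a parameter $M\in[1,\infty]$. It is advanced, or *ticks*, in some rounds $t_1<t_2<\cdots$. Other purchases may be interleaved with its own.

> **Tick number $\tau$.** For each integer $j\ge0$ with $\tau/M\le 2^j\le\tau$, let $\sigma=2^j\lfloor\tau/2^j\rfloor$, and make 18 purchases that are greedy for $E_{t_\sigma}$ under $w$.

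A tick makes at most $18(1+\log_2\min(\tau,M))$ purchases.

**Lemma 2.2 (Counter).** *Let $G$ be the graph at some time before the first tick, and $G'$ the graph at some time after tick $N$. Let $H'$ consist of the edges of $H$ born in rounds $t_1,\dots,t_N$. There is a set $Y$ of at most $12N/M$ edges such that*
$$\mathsf{mst}(G'\cup Y)\le\mathsf{mst}(G\cup H').$$

**Proof.** Put $\sigma_0=N$, and let $\sigma_{j+1}$ be the largest multiple of $2^{j+1}$ that is at most $\sigma_j-2^{j+1}$. Since $2^j$ divides $\sigma_j$, we have $\sigma_j-\sigma_{j+1}\le3\cdot2^j$. Let $J$ be the last index with $\sigma_J\ge1$.

For $j\le J$, let block $B_j$ consist of ticks $\sigma_j,\dots,\sigma_j+2^j-1$. Thus $B_0=\{N\}$, and $B_{j+1}$ ends before $B_j$ begins. Let $G_j$ be the graph at the end of $B_j$, and put $G_{J+1}=G$.

Let $Q_j$ contain the edges of $H'$ born in rounds $t_\tau$ with $\sigma_{j+1}<\tau\le\sigma_j$, and put $Y_j=Q_0\cup\dots\cup Q_{j-1}$. Both $|Q_j|$ and $|Y_j|$ are at most $6\cdot2^j$, and $Y_{J+1}=H'$.

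Suppose $j\le J$ and $2^j\ge N/M$. Every tick $\tau\in B_j$ satisfies $\tau/M\le2^j\le\sigma_j\le\tau$. So the block makes $18\cdot2^j\ge2|Q_j|+|Y_j|$ purchases that are greedy for the same set $E_{t_{\sigma_j}}$, and this set contains $Q_j$. Lemma 2.1 gives
$$\mathsf{mst}(G_j\cup Y_j)\le\mathsf{mst}(G_{j+1}\cup Y_{j+1}).$$

Let $i$ be the least such $j$, or $J+1$ if there is none. Chaining the inequalities yields $\mathsf{mst}(G'\cup Y_i)\le\mathsf{mst}(G\cup H')$. If $i=0$, then $Y_i$ is empty. Otherwise $2^{i-1}<N/M$, and so $|Y_i|\le 12N/M$. ∎

**Proof of Theorem 1.2.** Run one counter with $w=d$ and $M=\infty$, and tick it in every round. Then $H'=H$ and $Y=\emptyset$ in Lemma 2.2. Hence $d(T_n)\le\mathsf{mst}(G\cup H)\le d(H)\le L$. ∎

## 3 A Constant-Swaps Algorithm

### 3.1 Bands and the Final Algorithm

Put $\eta=\varepsilon/4$ and $\alpha=1+\eta$. Let $\hat d$ be $d$ rounded up to an integer power of $\alpha$. Let $\Lambda$ be the least power of $\alpha$ that is at least $128/\eta^2$, and put $M=\Lambda^2$.

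For $b\in\mathbb Z$, put $R_b=\Lambda^b$. *Band* $b$ has the weights
$$w_b(e)=\min(\hat d(e),R_{b+1})-\min(\hat d(e),R_b).$$
These weights lie in $[0,R_{b+1}]$, and $\sum_b w_b=\hat d$.

We maintain a minimum spanning tree of the bought edges under $\hat d$. Each $w_b$ is a nondecreasing function of $\hat d$, so this tree is also minimum under every $w_b$. A tree edge is *loose* if it can be swapped for some pair of smaller $\hat d$-length. Each band has at most one counter at a time, with weights $w_b$ and parameter $M$.

> **Round $t$.**
> 1. Attach $t$ to a nearest earlier point.
> 2. Let $\lambda_t$ be the largest $\hat d$-length of a loose edge, or $0$ if no edge is loose. If $\lambda_t>0$, buy a shorter replacement for a loose edge of this length and make the swap.
> 3. Discard the counter of every band $b$ with $\lambda_t\le R_b$.
> 4. Tick the counter of each band $b$ with $R_b<\lambda_t\le R_{b+2}$, starting a new counter if the band has none.

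The edge removed in step 2 is a longest edge of its cycle, because any longer one would also be loose. So the tree remains minimum. Step 4 involves at most two bands, so a round makes at most $1+36(1+\log_2M)=O(\log(2/\varepsilon))$ swaps.

### 3.2 The Error in One Band

Let $s_b$ be the last round $t\le n$ with $\lambda_t\le R_b$. It exists because $\lambda_1=0$. The sequence $s_b$ is nondecreasing in $b$, and it equals $n$ for all large $b$.

**Claim 3.1.** *From round $s_b$ on, every $f\in E_{s_b}$ has $\hat d$-bottleneck at most $\max(\hat d(f),R_b)$. In particular, it has gain zero under $w_b$.*

**Proof.** Consider the tree just after step 1 of round $s_b$. If the path between the ends of $f$ had an edge longer than both $\hat d(f)$ and $R_b$, that edge would be loose, contradicting $\lambda_{s_b}\le R_b$. Afterwards bottlenecks only decrease. ∎

Let $I_b$ be the number of rounds $t\in(s_b,n]$ with $\lambda_t>R_{b+2}$.

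**Lemma 3.2.** *For every $b$,*
$$w_b(T_n)\le w_b(H)+R_{b+1}\Big(\frac{12(n-s_b)}{M}+2I_b\Big).$$

**Proof.** Band $b$ has no counter at the end of round $s_b$, and no counter of this band is discarded in a later round up to $n$. So each round in $(s_b,n]$ is either a tick of one fixed counter or is counted in $I_b$.

Let $G$ and $G'$ be the graphs at the ends of rounds $s_b$ and $n$. Let $H'$ be the edges of $H$ born in the rounds of these ticks. We work with the weights $w_b$, under which every gain is at most $R_{b+1}$. Lemma 2.2 and (F2) give
$$w_b(T_n)=\mathsf{mst}(G')\le\mathsf{mst}(G\cup H')+R_{b+1}\cdot12(n-s_b)/M .$$
This is also true, trivially, if there are no ticks.

The edges of $H$ born by round $s_b$ have gain zero in $G$, by Claim 3.1. At most $2I_b$ other edges lie in $H\setminus H'$. Hence
$$\mathsf{mst}(G\cup H')\le\mathsf{mst}(G\cup H)+2I_bR_{b+1}\le w_b(H)+2I_bR_{b+1}.\qquad∎$$

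### 3.3 Summing the Errors

It remains to show that the bands cannot stay busy for long. For an integer $q\ge0$, let $c_{b,q}$ be the number of rounds $t\in(s_b,s_{b+1}]$ with $\lambda_t>R_{b+q}$.

**Lemma 3.3 (Busy Rounds).** *For every $q\ge0$, we have $\sum_bR_{b+q}\,c_{b,q}\le Z$, where $Z=4L/\eta$.*

We first derive the theorem from this lemma.

**Proof of Theorem 1.1.** Every round $t\in(s_b,n]$ has $\lambda_t>R_b$, so $n-s_b=\sum_{b'\ge b}c_{b',0}$. Since $\Lambda\ge2$,
$$\sum_bR_b(n-s_b)\le2\sum_{b'}R_{b'}\,c_{b',0}\le2Z .$$
Also $I_b\le c_{b,2}+c_{b+1,1}+(n-s_{b+2})$, and therefore $\sum_bR_{b+2}I_b\le4Z$. Summing Lemma 3.2 over all bands gives
$$\hat d(T_n)\le\hat d(H)+\frac{12\Lambda}{M}\cdot2Z+\frac2\Lambda\cdot4Z\le\alpha L+\frac{128L}{\eta\Lambda}\le(1+2\eta)L .$$
Finally, $d(T_n)\le\hat d(T_n)$ and $2\eta=\varepsilon/2$. ∎

### 3.4 Charging to the Tour

**Proof of Lemma 3.3.** For $r$ a power of $\alpha$, let $\mathsf{long}_t(r)$ count the edges of $T_t$ with $\hat d$-length greater than $r$. No swap increases such a count. Attaching $t$ increases it by one exactly when $\delta_t>r$.

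Fix $q$, and put $r_{b,i}=\alpha^iR_{b+q}$ for $i\ge0$. In a round with $\lambda_t>R_{b+q}$, step 2 decreases the count at the threshold $\lambda_t/\alpha$, which is one of the $r_{b,i}$. The counts stay nonnegative, so $c_{b,q}\le\sum_{i\ge0}x_{b,i}$, where
$$x_{b,i}=\mathsf{long}_{s_b}(r_{b,i})+\big|\{t\in(s_b,s_{b+1}]:\delta_t>r_{b,i}\}\big| .$$

We bound these quantities using the circle. Let $\mu_t(r)$ be the sum of $\min(\ell,r)$ over the lengths $\ell$ of the gaps at time $t$. Then $0\le\mu_t(r)\le L$. Splitting a gap never decreases this sum, and it increases the sum by $r$ when both parts are longer than $r$. Hence
$$\mu_{s_{b+1}}(r_{b,i})-\mu_{s_b}(r_{b,i})\ge r_{b,i}\,\big|\{t\in(s_b,s_{b+1}]:\delta_t>r_{b,i}\}\big| .\tag{2}$$

Next, delete from $T_{s_b}$ the edges of $\hat d$-length greater than $r_{b,i}$. We have $r_{b,i}\ge R_b$, and $r_{b,i}$ is a power of $\alpha$. So by Claim 3.1, the ends of any gap of length at most $r_{b,i}$ stay in the same component. It follows that at least $\mathsf{long}_{s_b}(r_{b,i})$ gaps are longer than $r_{b,i}$. Thus
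$$\mu_{s_b}(r_{b,i})-\mu_{s_b}(r_{b-1,i})\ge(r_{b,i}-r_{b-1,i})\,\mathsf{long}_{s_b}(r_{b,i}).\tag{3}$$

Adding (2) and (3), and using $r_{b-1,i}\le r_{b,i}/2$, we get
$$\tfrac12\,r_{b,i}\,x_{b,i}\le\mu_{s_{b+1}}(r_{b,i})-\mu_{s_b}(r_{b-1,i}).$$
For fixed $i$ the right side telescopes over $b$, with sum at most $L$. Therefore $\sum_bR_{b+q}\,x_{b,i}\le2L\alpha^{-i}$. Summing over $i\ge0$ gives $2L\alpha/\eta\le4L/\eta$. ∎

## 4 One Swap per Arrival

With one swap there is no room for batches. Instead we choose the swap so as to preserve a family of inequalities, one for each length scale $\gamma>0$. At small scales the swap pays for the arrival. At large scales the inequality survives because no useful swap was available.

### 4.1 The Swap Rule

Put $\theta=e^{-1/2}$ and $\beta=1-\theta$. Define
$$\phi(x)=\begin{cases}x,&x\le1,\\1+\ln x,&x\ge1.\end{cases}$$
For a swap that replaces an edge of length $x$ by one of length $y<x$, its *score at scale $\gamma$* is
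$$\phi(x/\gamma)-\phi(y/\gamma)=\int_y^x\frac{dr}{\max(r,\gamma)} .$$
The score is continuous and nonincreasing in $\gamma$, and it tends to $0$ as $\gamma\to\infty$. The *priority* of the swap is the largest $\gamma$ at which its score is at least $\beta$, or $0$ if there is no such $\gamma$.

> **Round $t$.** Attach $t$ to a nearest earlier point. If some swap has positive priority, make a swap of largest priority.

### 4.2 The Invariant

We measure tree edges with $\phi$, and gaps with
$$\psi(x)=\begin{cases}\frac32x,&x\le\theta,\\2x-x\ln x-\theta,&\theta\le x\le1,\\2-\theta+\ln x,&x\ge1.\end{cases}$$
On the three pieces, $\psi'(x)$ equals $\frac32$, $1-\ln x$ and $1/x$. So $\psi$ is continuously differentiable and concave. Direct computation gives
$$\phi(x)-x\phi'(x)=(\phi(x)-1)^+,\qquad\psi(x)-x\psi'(x)=(\phi(x)-\theta)^+.\tag{4}$$

**Lemma 4.1.** *If $0<a\le a'$, then $\psi(a)+\psi(a')-\psi(a+a')\ge\phi(a)-\beta$.*

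**Proof.** By concavity it suffices to treat $a'=a$. Let $h(a)=2\psi(a)-\psi(2a)-\phi(a)+\beta$. Then $h(\frac12)=0$, and $h'(a)=2\psi'(a)-2\psi'(2a)-\phi'(a)$.

- For $a\le\frac12$, we have $h'(a)\le3-2-1=0$.
- For $\frac12\le a\le\theta$, we have $h'(a)=2-1/a\ge0$.
- For $\theta\le a\le1$, we have $h'(a)=1-2\ln a-1/a$. This decreases to $0$ on the interval, so it is nonnegative.
- For $a\ge1$, we have $h'(a)=0$.

So $h$ is minimized at $\frac12$, and $h\ge0$. ∎

**Lemma 4.2.** *For every $t\le n$ and $\gamma>0$,*
$$\Delta_t(\gamma):=\sum_{e\in T_t}\gamma\,\phi\big(d(e)/\gamma\big)-\sum_{\ell}\gamma\,\psi(\ell/\gamma)\le0,$$
*where $\ell$ ranges over the lengths of the gaps at time $t$.*

**Proof.** We use induction on $t$; the case $t=0$ is clear. Let $p$ be the priority of the swap made in round $t$, or $0$ if none is made.

*Scales $\gamma\le p$.* Point $t$ splits a gap into parts of lengths $a\le a'$, with $\delta_t\le a$. The attachment and the swap together increase the first sum by at most $\gamma(\phi(a/\gamma)-\beta)$. By Lemma 4.1, the second sum increases by at least this much. Hence $\Delta_t(\gamma)\le\Delta_{t-1}(\gamma)\le0$.

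*Scales $\gamma>p$.* Consider the tree just after the attachment. Let its edge lengths be $x_1\ge\dots\ge x_t$, and let the gap lengths be $\ell_1\ge\dots\ge\ell_{t+1}$.

Deleting the $i$ longest edges leaves $i+1$ components. So at least $i$ gaps have their ends in different components, and one of these has length at most $\ell_i$. Its ends form a pair $f$ with $d(f)\le\ell_i$, and the tree path between them contains an edge $e$ with $d(e)\ge x_i$. Either $d(e)\le d(f)$, or replacing $e$ by $f$ is a swap with score less than $\beta$ at scale $\gamma$. In both cases,
$$\phi(x_i/\gamma)\le\phi(\ell_i/\gamma)+\beta .$$
A swap can only lower the sorted edge lengths, so the same inequality holds for $T_t$. From now on let $x_i$ refer to $T_t$. By (4) and $1-\beta=\theta$,
$$\Delta_t'(\gamma)=\sum_{i=1}^{t}\big(\phi(x_i/\gamma)-1\big)^+-\sum_{i=1}^{t+1}\big(\phi(\ell_i/\gamma)-\theta\big)^+\le0 .$$
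Thus $\Delta_t$ is nonincreasing on $(p,\infty)$. If $p>0$, we have already shown $\Delta_t(p)\le0$. If $p=0$, then $\Delta_t(\gamma)\to0$ as $\gamma\to0$. Either way, $\Delta_t\le0$ on $(p,\infty)$. ∎

**Proof of Theorem 1.3.** Take $t=n$ and $\gamma=L/\theta$. All edges and gaps have length at most $L$, so both functions are evaluated on their linear pieces. Lemma 4.2 then reads $d(T_n)\le\frac32L$. ∎

## 5 A Matching Lower Bound against Tours

We now prove Theorem 1.4. The instance has many groups of points whose connections become cheaper at different speeds. A tree that is good at all times would have to keep refreshing every group. A tour chosen for one particular time needs to refresh each group only once.

### 5.1 The Instance

Put $J=4096(k+1)$, $N=2^{J+10}$ and $D=N^2$. For $1\le j\le J$, put $N_j=2^jN$. The following points arrive, in this order.

- First comes a *root*, with price $0$.
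- Next come $J$ groups of *sites*. Group $j$ has $N_j$ sites, numbered $i=0,\dots,N_j-1$. At time $\tau\in[0,D]$, site $u=(j,i)$ has price
$$x_u(\tau)=1+i/N_j-\tau/N_j^2\in[\tfrac34,2).$$
- Last come the *probes* $v_1,\dots,v_D$. If $\tau=\sum_hb_h2^h$ in binary, then $v_\tau$ has price $y_\tau=\sum_hb_h2^{-h}\in[0,2)$.

The distance between two points is $2$ plus the larger of their prices. Here a site's price is taken at time $\tau$ if the other point is $v_\tau$, and at time $0$ otherwise. All distances lie in $[2,4]$, so they form a metric. There are at most $2D=2^{O(k)}$ points.

The probe prices are a scaled van der Corput sequence. Consider an *aligned block* of $2^h$ consecutive indices, meaning one that starts at a multiple of $2^h$. Its prices include exactly one in each of the $2^h$ equal half-open cells of $[0,2)$.

Consider the end of the round in which $v_\tau$ arrives, where $D/2<\tau\le D$. We compare both the tour and the tree with
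$$B(\tau)=\sum_{\sigma=1}^{\tau}(2+y_\sigma)+\sum_{\text{sites }u}\big(2+x_u(\tau)\big).$$

### 5.2 Comparing the Tour and the Tree

**Lemma 5.1.** *At this time there is a tour of length at most $B(\tau)+50J+4$.*

**Proof.** For each $j$, choose an aligned block of $4N_j$ probes with indices in $(\tau-16N_j,\tau-8N_j]$. These ranges are disjoint and contain only positive indices. The block has one probe in each cell of width $1/(2N_j)$.

Give each site $u$ of group $j$ two probes from this block: the one in the cell containing $x_u(\tau)$, and the one in the cell just below. The prices of the sites in the group are two cells apart, so no probe is used twice.

Arrange each site and its probes as a triple, with the site in the middle, and give all three the *label* $x_u(\tau)+16/N_j$. The label bounds the prices of both probes, and also the price of $u$ at the times of these probes. It exceeds $x_u(\tau)$ by $16/N_j$, and it exceeds each of the two probe prices by at most $17/N_j$. Label every remaining probe with its own price.

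Start at the root, visit the triples and the remaining probes in nondecreasing order of label, and return to the root. Every edge but the last has length at most $2$ plus the label of the point it enters. The labels contribute an excess over $B(\tau)$ of at most $50$ per group, and the last edge has length at most $4$. ∎

Put $a_j=512N_j$, which is at most $D/2$. Call group $j$ *neglected at $\tau$* if, during the rounds of $v_{\tau-a_j+1},\dots,v_\tau$, the algorithm added fewer than $N_j/2$ edges joining this group to probes.

**Lemma 5.2.** *If $m$ groups are neglected at $\tau$, the algorithm's tree costs at least $B(\tau)+256m$.*

**Proof.** Orient the tree toward the root, and charge each other point for its parent edge. A probe $v_\sigma$ pays at least $2+y_\sigma$. A site $u$ pays at least $2+x_u(\sigma)\ge2+x_u(\tau)$, where $\sigma$ is the index of its parent if that is a probe, and $\sigma=0$ otherwise.

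In a neglected group $j$, at least $N_j/2$ sites have no edge to a probe with index above $\tau-a_j$. Each of them pays at least $a_j/N_j^2=512/N_j$ more than its term in $B(\tau)$. ∎

**Proof of Theorem 1.4.** Let $e_j$ be the total number of edge additions between group $j$ and the probes. Each round adds at most $k+1$ edges, so $\sum_je_j\le(k+1)D$.

An addition lies in at most $a_j$ of the windows that define neglect for group $j$. So this group fails to be neglected for at most $e_ja_j/(N_j/2)=1024e_j$ values of $\tau$. Averaged over the $D/2$ values of $\tau$ under consideration, at most $2048(k+1)=J/2$ groups are not neglected.

By Lemmas 5.1 and 5.2, the tree exceeds the optimal tour by at least $128J-50J-4\ge1$ on average over $\tau$. This holds for every execution of the algorithm. Hence, for some $\tau$, the expected excess is at least $1$. The optimal tour has length at most $8D=2^{O(k)}$, and the theorem follows. ∎

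## 6 Conclusions

With $k$ swaps per arrival, an online spanning tree can be kept within a factor $2+2^{-\Omega(k)}$ of the optimal Steiner tree, and within a factor 3 already for $k=1$. Against the optimal tour, the best possible ratio is $1+2^{-\Theta(k)}$, and ratio 1 takes $\Theta(\log n)$ swaps.

The main question we leave open is whether a constant number of swaps, perhaps just one, gives ratio exactly 2 against the Steiner tree. By Theorem 1.4, a proof would have to use more about Steiner trees than the fact that doubling one yields a tour. The constants in Theorem 1.1 are large, so it improves on [MBSK26] only for small $\varepsilon$, and it would be useful to reduce them. Finally, can batching give a similar exponential saving when points may also depart?

## References

[AA93] N. Alon and Y. Azar. On-line Steiner trees in the Euclidean plane. *Discrete & Computational Geometry*, 1993.

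[BS80] J. L. Bentley and J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *Journal of Algorithms*, 1980.

[FLPS16] F. V. Fomin, D. Lokshtanov, F. Panolan and S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. *Journal of the ACM*, 2016.

[GGK13] A. Gu, A. Gupta and A. Kumar. The power of deferral: Maintaining a constant-competitive Steiner tree online. *STOC*, 2013. arXiv:1307.3757.

[GK14] A. Gupta and A. Kumar. Online Steiner tree with deletions. *SODA*, 2014.

[IW91] M. Imase and B. M. Waxman. Dynamic Steiner tree problem. *SIAM Journal on Discrete Mathematics*, 1991.

[LMST26] Y. Long, S. Mahabadi, S. Sarkar and J. Tarnawski. Online Steiner forest with recourse. *ICALP*, 2026. arXiv:2605.09821.

[MBSK26] B. Maharjan, S. Bhattarai, G. Sharma and S. S. Kulkarni. $(2+\epsilon)$-competitive fully-dynamic Steiner tree with constant worst-case recourse. arXiv:2612.42804.

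[MSVW16] N. Megow, M. Skutella, J. Verschae and A. Wiese. The power of recourse for online MST and TSP. *SIAM Journal on Computing*, 2016.

[RSL77] D. J. Rosenkrantz, R. E. Stearns and P. M. Lewis II. An analysis of several heuristics for the traveling salesman problem. *SIAM Journal on Computing*, 1977.

[Ver12] J. Verschae. *The Power of Recourse in Online Optimization*. PhD thesis, TU Berlin, 2012.
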